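\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\title{The weak Pleijel theorem with geometric control,\\ without Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain. B\'erard and Helffer
bounded its Courant-sharp Dirichlet eigenvalues in terms of the area, the
perimeter, the curvature of the boundary and the cut-distance. Their proof,
like the simpler one by van den Berg and Gittins, goes through an explicit
estimate of the remainder in Weyl's law. We give a proof, less than a page
long, which does not involve Weyl's law. It counts the squares of a single
grid, with three test functions in each square. The resulting bound has a
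closed form, and the cut-distance does not appear in it.
\end{abstract}\medskip

\noindent Keywords: Dirichlet eigenvalues, Courant-sharp eigenvalues, Pleijel
theorem, Faber--Krahn inequality.

\section{Introduction and main result}\label{S-intro}

Let $\Omega\subset\R^2$ be a bounded open set with area $|\Omega|$, and let
$\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be its Dirichlet eigenvalues,
repeated according to multiplicity. The \emph{nodal domains} of an
eigenfunction $\phi$ are the connected components of $\{\phi\neq0\}$. By
Courant's theorem \cite[1923]{Cou}, an eigenfunction for $\lambda_k(\Omega)$
has at most $k$ of them. When some eigenfunction has exactly $k$, one says that
$\lambda_k(\Omega)$ is \emph{Courant-sharp}. Pleijel \cite[1956]{Pl} showed
that this is exceptional.

\begin{theorem}\label{T-Pl}
Only finitely many eigenvalues $\lambda_k(\Omega)$ are Courant-sharp.
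\end{theorem}

For a $C^2$ domain, B\'erard and Helffer \cite[Theorem~1.3]{BH} proved that
these eigenvalues lie below a constant $\beta(\Omega)$, computable from the
area, the perimeter, and bounds on the curvature of $\partial\Omega$ and on the
cut-distance to $\partial\Omega$. In this note we give a short proof of their
theorem, in the following explicit form. Here $\lambda(\D_1)$ is the first
Dirichlet eigenvalue of the disk of area $1$.

\begin{theorem}\label{T-main}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain with perimeter $\ell$, and
assume that the curvature of $\partial\Omega$ satisfies $|\kappa|\le K$. If
$\lambda_k(\Omega)$ is Courant-sharp, then
$$
k\,\frac{\lambda(\D_1)}{|\Omega|}\;\le\;\lambda_k(\Omega)\;\le\;
\beta(\Omega):=\left(382\,\frac{\ell}{|\Omega|}+2K\right)^2 .
$$
\end{theorem}

The proof also applies to rough boundaries. As in \cite{BH}, put
$$
\Omega^b_\varepsilon=\{x\in\Omega~:~\operatorname{dist}(x,\partial\Omega)<\varepsilon\},
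\qquad
D(\Omega)=\sup_{\varepsilon>0}\frac{|\Omega^b_\varepsilon|}{\varepsilon}\,.
$$

\begin{corollary}[of the proof]\label{C-rough}
Let $\Omega\subset\R^2$ be a bounded open set such that $D(\Omega)<\infty$. If
$\lambda_k(\Omega)$ is Courant-sharp, then
$$
k\,\frac{\lambda(\D_1)}{|\Omega|}\;\le\;\lambda_k(\Omega)\;\le\;
\left(135\,\frac{D(\Omega)}{|\Omega|}\right)^2 .
$$
\end{corollary}

\noindent\textbf{Remarks}. (i) The cut-distance is not needed in
Theorem~\ref{T-main}. To express the bound through the invariant
$\varepsilon_0(\Omega)$ of \cite{BH}, which is the smaller of
$1/\max|\kappa|$ and the least cut-distance, take $K=1/\varepsilon_0(\Omega)$.
(ii) Corollary~\ref{C-rough} implies \cite[Corollary~1.4]{BH}, see
Section~\ref{S-layer}. (iii) The two spectral theorems we use are the min-max
principle and the Faber--Krahn inequality. The second cannot be avoided, since
it is the case $k=1$ of the lower bound in Theorem~\ref{T-main}.\medskip

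\noindent\textbf{Organization of the paper.}\\
Section~\ref{S-Pl} recalls the classical proof of the lower bound, and compares
our method with the earlier ones. The upper bounds are proved in
Section~\ref{S-count}. Section~\ref{S-ex} gives numerical values, and explains
why we use three test functions.

\section{Pleijel's argument and its quantitative versions}\label{S-Pl}

The Faber--Krahn inequality \cite[Theorem~3.2.1]{He} states that every bounded
open set $\omega\subset\R^2$ satisfies
$$
|\omega|\,\lambda_1(\omega)\ge\lambda(\D_1)=\pi\,{\bf j}^2>18\,,
$$
where ${\bf j}=2.4048\ldots$ is the first positive zero of the Bessel function
$J_0$. If $\omega$ is a nodal domain of an eigenfunction $\phi$ for
$\lambda_k(\Omega)$, then $\phi|_\omega$ is a Dirichlet eigenfunction of
$\omega$,\footnote{This standard fact requires no regularity. Say $\phi>0$ in
$\omega$, and let $\psi_i\in C_c^\infty(\Omega)$ tend to $\phi$ in
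$H^1(\Omega)$. Since $\phi=0$ on $\Omega\cap\partial\omega$, the restrictions
to $\omega$ of $(\min(\phi,\psi_i)-1/i)_+$ have compact support in $\omega$.
They are bounded in $H^1(\omega)$ and tend to $\phi$ in $L^2(\omega)$, so
$\phi|_\omega\in H^1_0(\omega)$.}
so that $|\omega|\,\lambda_k(\Omega)\ge\lambda(\D_1)$. Summing over the nodal
domains, as Pleijel did, we get
\begin{equation}\label{E-FK}
\lambda_k(\Omega)\text{ Courant-sharp}\quad\Longrightarrow\quad
|\Omega|\,\lambda_k(\Omega)\ge k\,\lambda(\D_1)>18\,k\,.
\end{equation}
This is the lower bound in Theorem~\ref{T-main} and Corollary~\ref{C-rough}.
Nothing else from this section is used in the proofs.\medskip

Pleijel concludes with Weyl's law, $|\Omega|\,\lambda_k(\Omega)\sim4\pi k$. The
known quantitative versions keep this plan, and therefore estimate the
remainder in Weyl's law. B\'erard and Helffer obtain such estimates from the
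work of Safarov \cite{Saf}, or of van den Berg and Lianantonakis \cite{BL}. The
simplest earlier proof we know, and the closest to ours, is due to van den Berg
and Gittins \cite{BG}. It covers open sets of finite measure in any dimension.
They pack $\Omega$ with the cubes of a grid, estimate the counting function of
a cube by Gauss's lattice point argument, deduce a remainder estimate with two
error terms, and then adjust the mesh. Their bound is expressed through
$|\Omega^b_\varepsilon|$, which must still be estimated in order to reach the
perimeter and the curvature; in \cite{BH} this is done with normal coordinates.

We keep their grid, but we do not aim at Weyl's constant $4\pi$. To contradict
\eqref{E-FK}, any constant smaller than $18$ is enough, and the third
eigenvalue $5\pi^2$ of the unit square already provides one, because
$5\pi^2<50<3\cdot18$. This removes the lattice point problem, the remainder
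estimate and the adjustment of the mesh. The perimeter then enters through the
classical count of the squares met by a curve, so that the proof of
Theorem~\ref{T-main} needs neither boundary layers nor normal coordinates.

Bounding high eigenvalues of a domain by one eigenvalue of a tile is an idea of
P\'olya \cite[1961]{Po}. Bobkov \cite[Proposition~1.8 and Theorem~1.9]{Bo}
recently used it to estimate the unknown Weyl constant of the $p$-Laplacian,
and hence the asymptotic number of nodal domains. In particular, he uses the
third eigenvalue of a plane tile when $p\to1$. Inequality \eqref{E-in} below
can be viewed as a non-asymptotic instance of the same principle.

\section{Counting squares, with applications to Courant-sharp eigenvalues}
\label{S-count}

Let $\lambda=\lambda_k(\Omega)$ be a Courant-sharp eigenvalue of a bounded open
set $\Omega\subset\R^2$, and put
$$
a=\sqrt{50/\lambda}\,.
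$$
By a \emph{square} we mean one of the open squares of side $a$ with vertices in
$a\mathbb Z^2$. Let $m$ be the number of squares contained in $\Omega$. On each
of them, take the three Dirichlet eigenfunctions
$$
\sin\frac{\pi x}{a}\,\sin\frac{\pi y}{a}\,,\qquad
\sin\frac{2\pi x}{a}\,\sin\frac{\pi y}{a}\,,\qquad
\sin\frac{\pi x}{a}\,\sin\frac{2\pi y}{a}\,,
$$
and extend them by zero. These $3m$ functions belong to $H^1_0(\Omega)$, and
they are pairwise orthogonal, both in $L^2$ and for the Dirichlet form. On
their span, the Rayleigh quotient is thus at most
$5\pi^2/a^2=\pi^2\lambda/10<\lambda_k(\Omega)$. The min-max principle gives
$3m<k$, and by \eqref{E-FK},
\begin{equation}\label{E-in}
m<\frac{\lambda\,|\Omega|}{54}\,.
\end{equation}

\subsection{The approach via the perimeter}\label{S-per}

Let $\Omega$ be as in Theorem~\ref{T-main}. Its boundary consists of finitely
many simple closed curves, say $b$, of total length $\ell$. Cut them into at
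most $\ell/a+b$ arcs of length at most $a$. Such an arc meets at most two rows
and two columns of squares, hence at most four squares. A square which meets
$\Omega$ is either contained in $\Omega$ or meets $\partial\Omega$, and the
squares cover the plane up to a null set. Therefore,
$$
\frac{\lambda\,|\Omega|}{50}=\frac{|\Omega|}{a^2}
\;\le\; m+4\Big(\frac{\ell}{a}+b\Big)
\;<\;\frac{\lambda\,|\Omega|}{54}+4\Big(\frac{\ell}{a}+b\Big).
$$
Since $\frac1{50}-\frac1{54}=\frac4{2700}$ and $2700/\sqrt{50}<382$, this gives
\begin{equation}\label{E-b}
\lambda\,|\Omega|<382\,\ell\,\sqrt\lambda+2700\,b\,.
\end{equation}
The tangent turns through $2\pi$ along each boundary curve, so $2\pi b\le
K\ell$, and $2700\,b\le 382\,\ell\cdot2K$. With $P=382\,\ell/|\Omega|$, we
obtain $\lambda<P\,(\sqrt\lambda+2K)$. Hence either $\sqrt\lambda\le P$, or
$\sqrt\lambda<P+2KP/\sqrt\lambda\le P+2K$. Theorem~\ref{T-main} follows.
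\hfill$\square$\medskip

\noindent\textbf{Remark}. The curvature only serves to bound $b$. Inequality
\eqref{E-b} holds, with the same proof, for any bounded open set whose boundary
is a union of $b$ rectifiable curves of total length $\ell$.

\subsection{The approach via the boundary layer}\label{S-layer}

Let $\Omega$ again be any bounded open set. The diagonal of a square is
$\varepsilon=10/\sqrt\lambda$, so a point of $\Omega$ which lies in a square
meeting $\partial\Omega$ belongs to $\Omega^b_\varepsilon$. Thus
$|\Omega|\le m\,a^2+|\Omega^b_\varepsilon|$, as in \cite{BG}. By \eqref{E-in},
$m\,a^2<\frac{25}{27}|\Omega|$, and therefore
\begin{equation}\label{E-layer}
\frac{2}{27}\,|\Omega|<\big|\Omega^b_{10/\sqrt\lambda}\big|\,.
\end{equation}
The right-hand side is at most $10\,D(\Omega)/\sqrt\lambda$, which proves
Corollary~\ref{C-rough}. Even when $D(\Omega)$ is infinite, the right-hand side
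tends to $0$ as $\lambda\to\infty$, which proves Theorem~\ref{T-Pl}.
\hfill$\square$\medskip

\noindent\textbf{Remark}. The upper bound in \cite[Corollary~1.4]{BH} is
$$
|\Omega|\,\lambda_k(\Omega)\le
2\left(\frac{24\pi\,\lambda(\D_1)}{\lambda(\D_1)-4\pi}\right)^4
\frac{D(\Omega)^4}{|\Omega|^2}\,.
$$
As $\Omega$ contains no disk of radius $\varepsilon=|\Omega|^{1/2}$, we have
$\Omega^b_\varepsilon=\Omega$ for this $\varepsilon$, and so
$D(\Omega)^2\ge|\Omega|$. Corollary~\ref{C-rough} therefore yields the same
inequality with the smaller constant $135^2$.

\section{Examples and comments}\label{S-ex}

\subsection{Examples}

For the domains considered in \cite[Section~4]{BH}, one has $D(\Omega)=\ell$.
The table compares the best general bounds for Courant-sharp eigenvalues
reported there with those of Corollary~\ref{C-rough}, rounded up.
\begin{center}
\begin{tabular}{lcc}
Domain & \cite{BH} & Corollary~\ref{C-rough}\\ \hline
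\rule{0pt}{11pt}Disk of radius $1$ & $7.1\cdot10^6$ & $7.3\cdot10^4$\\
Annulus with radii $1/4$ and $1$ & $4\cdot10^7$ & $1.3\cdot10^5$\\
Annulus with radii $3/4$ and $1$ & $4.2\cdot10^8$ & $1.2\cdot10^6$\\
Square of side $\pi$ & $5.9\cdot10^6$ & $3\cdot10^4$
\end{tabular}
\end{center}
For the disk, Theorem~\ref{T-main} gives $5.9\cdot10^5$, and \cite{BG} gives
$1.2\cdot10^6$. We chose our constants to keep the arithmetic simple, and they
are far from optimal.

\subsection{Why three test functions}

To run the argument with the first $q$ eigenfunctions of a tile $T$, one needs
$$
|T|\,\lambda_q(T)<q\,\lambda(\D_1)\,.
$$
No set $T$ satisfies this condition for $q=1$, by the Faber--Krahn inequality,
or for $q=2$, by the Krahn--Szeg\H{o} inequality
$|T|\,\lambda_2(T)\ge2\,\lambda(\D_1)$ \cite[Theorem~4.1.1]{He}. Three is thus
the least number of eigenfunctions per tile for which the method can work. By
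stopping at three, one gives up the constant $4/{\bf j}^2$ in Pleijel's
asymptotic bound on the number of nodal domains, which plays no role in
Theorem~\ref{T-main}.

\end{document}
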